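\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem*{structure}{Structure of the article}
\newtheorem*{notation}{Basic notation}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ak}{\mathbf{k}}
\newcommand{\as}{\mathbf{s}}
\newcommand{\ab}{\mathbf{b}}
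\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\itin}{it}

\title[Failure of the landing theorem]{Failure of the landing theorem for entire functions with non-escaping singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; secondary 30D05, 37F20.}

\begin{document}

\begin{abstract}
If no critical point of a polynomial escapes to infinity, then each of its repelling periodic points is the landing point of a periodic ray. Benini and Rempe proved the same for entire functions of finite order with bounded postsingular set, and asked whether it suffices that no singular value escapes. We show that it does not. There are functions $A\erf(z)+B$, which have order two and exactly two singular values, such that neither singular value escapes and some repelling fixed point is not the landing point of \emph{any} dynamic ray, periodic or otherwise. The proof rests on a perturbation in which each asymptotic value is used in turn to bring the orbit of the other back from infinity, while the combinatorics at the fixed point remain those of an irrational rotation.
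\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about polynomial Julia sets comes from cutting the plane along \emph{external rays}. What makes this possible is the \emph{landing theorem} of Douady and Hubbard. It says that if no critical point of a polynomial escapes to infinity, then every periodic ray lands at a repelling or parabolic periodic point and, conversely, every such point is the landing point of a periodic ray \cite{DH,EL,Hub}. The converse, which is due to Douady, is the starting point for the construction of puzzles. If some critical point escapes, then the rays at a repelling fixed point may be permuted like the orbit of an irrational rotation, so that none of them is periodic \cite[Appendix C]{GM}. Even then, the point remains the landing point of some ray, in a generalized sense \cite{LP}.

For a transcendental entire function $f$, the role of the critical values is played by the set $S(f)$ of \emph{singular values}, and that of external rays by \emph{dynamic rays}, which are curves in the escaping set $I(f)$; see Definition~\ref{def_ray}. If $f$ has finite order and belongs to the class $\B$ of functions with bounded singular set, then every escaping point is joined to infinity by a curve in $I(f)$ \cite[Theorem 1.2]{RRRS}. Douady's theorem was extended to various exponential maps in \cite{SZ2,BL}, and to geometrically finite maps in \cite{Mih}. Finally, Benini and Rempe \cite[Theorem 1.4]{BR} proved it for all functions of finite order whose \emph{postsingular set} $P(f):=\overline{\bigcup_{n\geq0}f^n(S(f))}$ is bounded.

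For a polynomial, $P(f)$ is bounded exactly when no critical point escapes. For a transcendental map these are different conditions, because an orbit can be unbounded without tending to infinity, and much less is known when $P(f)$ is unbounded. Pardo-Sim\'on \cite{Par} obtained expansion in an orbifold metric for the \emph{strongly postcritically separated} maps in $\B$, and used it in \cite{Par2} to study the landing of their rays. For these maps $P(f)$ may be unbounded, but it meets the Julia set in a discrete set, and the Julia set contains no asymptotic values. In another direction, call a repelling cycle \emph{rationally invisible} if no periodic ray lands at it. An exponential map with non-escaping singular value has at most one such cycle \cite{Rem06}. More generally, Benini and Fagella \cite{BF} bounded the number of these cycles by the number of singular values, assuming that periodic rays land and that no singular value escapes along them. These results leave open whether such cycles can occur at all when no singular value escapes. Indeed, Benini and Rempe ask whether the landing theorem extends to the maps in $\B$ whose singular orbits are unbounded but do not escape; see the introduction of \cite{BR} and its appendix on unbounded postsingular sets.

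We give a negative answer, in a strong form and within a classical family. Let $\erf(z):=\frac{2}{\sqrt\pi}\int_0^ze^{-w^2}dw$ be the error function.

\begin{thm}[A repelling fixed point at which no ray lands]\label{thm_main}
There are uncountably many pairs $(A,B)\in(\C\setminus\{0\})\times\C$ for which $f(z):=A\erf(z)+B$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Neither of the two singular values $B\pm A$ of $f$ escapes. More precisely, the orbit of each of them is unbounded and accumulates on the other.
\item There is a repelling fixed point of $f$ at which no dynamic ray lands.
\end{enumerate}
\end{thm}

\begin{cor}[Failure of Douady's theorem]
An entire function of finite order, with two singular values and no critical points, can have a rationally invisible fixed point although none of its singular values escapes.
\end{cor}

Theorem~\ref{thm_main} rules out all rays, and not only periodic ones. In this respect it has no counterpart for polynomials, even when critical points are allowed to escape. The multiplier of the fixed point can be taken as large as we wish. The argument needs two asymptotic values, and so it gives no information on exponential or cosine maps. Nor does it concern the first half of the landing theorem.

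Let us describe the idea. We begin with a map whose two asymptotic values lie on dynamic rays, chosen so that any ray landing at the fixed point $\alpha$ must follow the combinatorics of an irrational rotation. This imitates the polynomial examples in \cite{GM}, and the underlying rotation sets are those of \cite{Gol,BS}. Two addresses of this kind can be slightly changed so that the ray through one asymptotic value is eventually mapped into the ray through the other. Some preimage of the second ray then tends to infinity at \emph{both} ends, and one of these ends lies in the tract over the second asymptotic value. After sufficiently many pullbacks, suitable distant points on the two ends are almost indistinguishable. Hence a tiny change of parameter moves the first asymptotic value from one end to the other. Its address is unaffected, but its orbit now returns from far away to the second asymptotic value. We alternate the roles of the two values and pass to a limit, in which neither of them escapes.

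It is well known for exponential maps that preimages of a curve passing near the asymptotic value make long excursions and can accumulate on other rays; see \cite{Dev,DJ,Rem07}. That phenomenon is also the reason why no ray lands at $\alpha$. The new ingredient is its use in parameter space, with two asymptotic values acting on each other (Theorem~\ref{thm_return}).

\begin{structure}
In \S\ref{sec_rays} we introduce the family and construct its rays of bounded address. \S\ref{sec_rot} is combinatorial, and describes the addresses that come from a rotation. In \S\ref{sec_marked} we define \emph{marked} parameters, for which both singular values escape with these addresses. \S\ref{sec_return} contains the perturbation result, and \S\ref{sec_proof} the proof of Theorem~\ref{thm_main}.
\end{structure}

\begin{notation}
We write $I(f):=\{z:f^n(z)\to\infty\}$. The disc of radius $r$ about $z$ is $\D_r(z)$, and $\Log$ is the principal logarithm. A \emph{far part} of a curve that tends to infinity is a terminal subcurve lying outside a sufficiently large disc.
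\end{notation}

\section{The error function family and its rays}\label{sec_rays}

In this section we construct the rays of bounded address in our family, together with the estimates that we need. The method is the standard one for exponential maps \cite{SZ1}.

\begin{defn}[Dynamic rays]\label{def_ray}
A curve $\gamma\colon[t_0,\infty)\to I(f)$ is a \emph{ray tail} if each $f^n\circ\gamma$, $n\geq0$, is injective and tends to $\infty$ as $t\to\infty$, and if $f^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. A curve $\gamma\colon(0,\infty)\to I(f)$ is a \emph{dynamic ray} if its restriction to every $[t_0,\infty)$, $t_0>0$, is a ray tail. It \emph{lands} at $z$ if $\gamma(t)\to z$ as $t\to0$.
\end{defn}

\begin{remark}
This is the definition in \cite{RRRS,Par} without the requirement of maximality. It includes the periodic hairs of \cite{BR}.
\end{remark}

Fix a large constant $\tau$, and let
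\[
\mathcal P:=\{\kappa=(\kappa_0,\kappa_1)\in\C^2:|\kappa_0-\tau|<1,\ |\kappa_1+\tau|<1\}.
\]
We put $\kappa_{j+2}:=\kappa_j$ for $j\in\Z$. For $\kappa\in\mathcal P$, define
\[
f(z)=f_\kappa(z):=\mu+c\erf(iz),\qquad\text{where }\ \mu:=\frac{\kappa_0+\kappa_1}{2},\quad c:=\frac{\kappa_0-\kappa_1}{2}.
\]
The map $z\mapsto iz$ conjugates $f$ to $ic\erf(z)+i\mu$. We have $f'(z)=\frac{2ic}{\sqrt\pi}e^{z^2}\neq0$, and the singular values of $f$ are the asymptotic values $\kappa_0$ and $\kappa_1$. By the classical expansion \cite[7.1.23]{AS}, as $z\to\infty$,
\begin{equation}\label{eq_asymp}
f(z)-\kappa_j=\frac{ic}{\sqrt\pi}\,\frac{e^{z^2}}{z}\bigl(1+O(z^{-2})\bigr),
\qquad\text{with }\begin{cases}j=0&\text{if }\Ima z\leq0,\\ j=1&\text{if }\Ima z\geq0.\end{cases}
\end{equation}
In this section, the constants implied by $O(\cdot)$ are absolute.

The branch of $f^{-1}$ that takes $\mu$ to $0$ maps $\overline{\D}_2(0)$ into a disc of radius $O(1/\tau)$ about $0$. Its fixed point $\alpha=\alpha(\kappa)$ depends holomorphically on $\kappa$, and is a repelling fixed point of $f$ with multiplier close to $2i\tau/\sqrt\pi$. This is the point in Theorem~\ref{thm_main}.

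By \eqref{eq_asymp}, the set where $|f|>e^\tau$ has two components, one in each of the sectors $|\arg(\pm z)|<\pi/4$. Each is a universal covering of $\{|\zeta|>e^\tau\}$. Thus, for $j\in\Z$, there is a conformal map $L_j$ from $\{\Rea w>\tau\}$ onto the component on the side $(-1)^j$, with $f\circ L_j=\exp$. We normalize it so that $z:=(-1)^jL_j(w)$ satisfies
\begin{equation}\label{eq_L}
w=j\pi i+z^2-\Log z+\Log\frac{c}{\sqrt\pi}+\frac{\pi i}{2}+O(z^{-2})+O(\tau e^{-\Rea w}).
\end{equation}
Then $L_j$ is holomorphic in $\kappa$, and $L_{j+2}(w+2\pi i)=L_j(w)$. Our model for the growth of orbits is
\[
F\colon(0,\infty)\to(0,\infty),\qquad F(t):=\frac{2\tau}{\sqrt\pi}\int_0^te^{x^2}dx.
\]
This is a diffeomorphism with $F'\geq\tau$ and $\log F(t)=t^2-\log t+\log(\tau/\sqrt\pi)+O(t^{-2})$ for large $t$. Suppose that $t\geq\tau/2$, $1\leq K\leq t$ and $|w-j\pi i-\log F(t)|\leq K$. Comparing with \eqref{eq_L}, and using $L_j'=(f/f')\circ L_j$, we obtain
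\begin{equation}\label{eq_Lest}
L_j(w)=(-1)^jt+O(K/t)\qquad\text{and}\qquad L_j'(w)=\frac{1+O(t^{-2})}{2L_j(w)}.
\end{equation}

\begin{defn}[Addresses]
An \emph{address} is a sequence $\ak=(k_0,k_1,\dots)$ of integers. It is \emph{$M$-bounded}, where $M\geq1$, if $|k_{n+1}-k_n|\leq M$ for all $n$, and \emph{bounded} if this holds for some $M$. Two addresses are \emph{equivalent} if one is obtained from the other by adding the same even integer to all entries. Addresses carry the product topology and the lexicographic order. The shift $\sigma$ deletes the first entry, and $j\ak$ denotes $(j,k_0,k_1,\dots)$.
\end{defn}

For $l\in\Z$, let $\log_l$ be the branch of the logarithm with $|\Ima\log_l\zeta-l\pi|<\pi/2$. We are interested in orbits $(z_n)$ that satisfy
\begin{equation}\label{eq_follow}
z_n=L_{k_n}\bigl(\log_{k_{n+1}}z_{n+1}\bigr).
\end{equation}
When $z_n$ satisfies such a relation, $z_n$ determines the parity of $k_n$ and the difference $k_{n+1}-k_n$.

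\begin{prop}[Curves of bounded address]\label{prop_tails}
There is an absolute constant $C_0\geq4$ with the following property. If $\ak$ is $M$-bounded and $t\geq T_M:=\max\{\tau/2,C_0M\}$, then there is a unique point $g_\ak(t)=g_{\kappa,\ak}(t)$ whose orbit satisfies \eqref{eq_follow} and $|z_n-(-1)^{k_n}F^n(t)|\leq1$ for all $n\geq0$. The curve $g_\ak$ is $C^1$, and
\begin{equation}\label{eq_g}
f\circ g_\ak=g_{\sigma\ak}\circ F,\qquad g_\ak(t)=(-1)^{k_0}t+O(M/t),\qquad g_\ak'(t)=(-1)^{k_0}+O(M/t^2).
\end{equation}
For fixed $M$, both $g$ and $g'$ are continuous in $(\kappa,\ak,t)$, and $g$ is holomorphic in $\kappa$.
\end{prop}

\begin{proof}
Let $t_n:=F^n(t)$ and $D_n:=\overline\D_1((-1)^{k_n}t_n)$. We apply \eqref{eq_Lest} with $K=4M$. If $C_0$ is large, then $L_{k_n}\circ\log_{k_{n+1}}$ maps $D_{n+1}$ into $D_n$, to within $O(M/t_n)$ of the centre, and its derivative has modulus at most $1/t_{n+1}$. Hence the successive pullbacks $z_{N-1},\dots,z_0$ of $z_N:=(-1)^{k_N}t_N$ converge uniformly, as $N\to\infty$, to the unique orbit with the stated properties. For these pullbacks,
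\[
\frac{t}{z_0}\,\frac{dz_0}{dt}=\prod_{n<N}\frac{t_nF'(t_n)}{F(t_n)}\cdot\frac{f(z_n)}{z_nf'(z_n)},
\]
and the $n$th factor is $1+O(M/t_n^2)$. So the derivatives also converge uniformly, and all claims follow.
\end{proof}

We assume that $\tau\geq2C_0$, so that $T_1=\tau/2$. Since $f$ is locally injective, a lift of a curve is determined by any one of its points. We extend $g_\ak$ to smaller $t>0$ by lifting $g_{\sigma^n\ak}\circ F^n$ under $f^n$, for large $n$, as far as this is possible. We call $t$ the \emph{potential} of $g_\ak(t)$. Equivalent addresses give the same curve.

\begin{observation}[Dependence on the address]\label{obs_dep}
A lift of a compact arc by a locally univalent map persists under small perturbations. Hence, for fixed $M$, the set of $(\kappa,\ak,t)$ for which $g_{\kappa,\ak}(t)$ is defined is open. On this set $g$ and $g'$ are continuous, $g'\neq0$, and $g$ is holomorphic in $\kappa$. Suppose that $\ak$ is $1$-bounded and that $g_\ak(t)$ is defined. Then there is $C=C(\kappa,\ak,t)$ such that
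\begin{equation}\label{eq_close}
|g_{\ak'}(t)-g_\ak(t)|\leq C/F^{m-1}(t)
\end{equation}
whenever $m$ is large and $\ak'$ is a $1$-bounded address with the same first $m$ entries as $\ak$. Indeed, at time $m-1$ both orbits lie in $D_{m-1}$. One pullback contracts by a factor of at least $F^{m-1}(t)$, and all later ones contract, apart from a fixed number of final steps.
\end{observation}

\begin{lemma}[Disjointness and order]\label{lem_order}
Let $\ak$ and $\ak'$ be bounded. Then $g_\ak$ is injective, and it is disjoint from $g_{\ak'}$ unless the addresses are equivalent. If $k_0=k_0'$ and $\ak<\ak'$, then the far part of $(-1)^{k_0}g_{\ak'}$ lies above that of $(-1)^{k_0}g_\ak$.
\end{lemma}

\begin{proof}
Suppose that $g_\ak(t)=g_{\ak'}(t')$. Then $F^n(t)-F^n(t')$ is bounded, and so $t=t'$. By \eqref{eq_follow}, $\sigma^n\ak$ and $\sigma^n\ak'$ are equivalent for large $n$. Thus $g_\ak$ and $g_{\ak'}$ are lifts of the same curve with a common point, and they agree on $[t,\infty)$. Applying \eqref{eq_follow} at large potentials, we see that $\ak$ and $\ak'$ are equivalent.

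For the last claim, $L_{k_0}^{-1}$ takes the two far parts to $\log_{k_1}g_{\sigma\ak}$ and $\log_{k_1'}g_{\sigma\ak'}$, and it preserves their vertical order. These curves are asymptotic to horizontal lines at heights $k_1\pi$ and $k_1'\pi$. If $k_1<k_1'$, we are done. Otherwise we use induction on the first index at which the addresses differ.
\end{proof}

Now let $\gamma$ be any dynamic ray. For each $n$, a far part of $f^n\circ\gamma$ lies in one of the two components of $\{|f|>e^\tau\}$. Hence there is an address $\ak$, unique up to equivalence, such that for each $n$ the points $z_n:=f^n(\gamma(t))$ satisfy \eqref{eq_follow} for all large $t$. We call it the \emph{address of $\gamma$}. The escape is uniform on $\gamma([t_0,\infty))$, and this set is connected. So for each $t_0>0$, \eqref{eq_follow} also holds for all large $n$ and all $t\geq t_0$.

\begin{lemma}[Rays of bounded address]\label{lem_class}
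Let $\gamma$ be a dynamic ray with address $\ak$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma$ meets $g_{\ak'}$ for some bounded $\ak'$, then $\ak$ is bounded.
\item If $\ak$ is bounded and $\gamma$ lands at $\alpha$, then $g_\ak$ is defined on $(0,\infty)$, and $\gamma$ is a reparametrization of it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the orbit of a common point satisfies \eqref{eq_follow} for both addresses when $n$ is large. So $k_{n+1}-k_n=k'_{n+1}-k'_n$ for all large $n$.

For (b), fix $t_0>0$ and a large $N$. Let $(z_n)$ be the orbit of a point of $\gamma([t_0,\infty))$, and put $x_n:=F^{-1}(|z_{n+1}|)$ for $n\geq N$. By \eqref{eq_Lest}, $|z_n-(-1)^{k_n}x_n|\leq1/4$, and hence $|x_{n+1}-F(x_n)|\leq1/4$. Since $F'\geq2$, there is $x$ with $|F^{n-N}(x)-x_n|\leq1/4$ for all $n\geq N$. By the uniqueness in Proposition~\ref{prop_tails}, $z_N=g_{\sigma^N\ak}(x)$. So $f^N(\gamma([t_0,\infty)))$ is a terminal subcurve of $g_{\sigma^N\ak}$. Far out, both $\gamma$ and $g_\ak$ are obtained from this curve by the branches in \eqref{eq_follow}. Therefore $\gamma([t_0,\infty))$ is a terminal subcurve of $g_\ak$.

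It follows that $\gamma$ parametrizes $g_\ak((t',\infty))$ for some $t'\geq0$. If $t'>0$, then $\alpha=f^n(\alpha)=g_{\sigma^n\ak}(F^n(t'))$ for all large $n$, which is absurd.
\end{proof}

\section{Addresses of rotation type}\label{sec_rot}

We now choose the addresses along which the singular values will escape. Fix an irrational $\theta\in(0,1/2)$ such that infinitely many entries in the continued fraction of $\theta/2$ are at least $27$. For $\delta\in(-1/4,1/4)$, divide $\R$ at the points
\[
p_j:=j\quad(j\text{ even}),\qquad p_j:=j+\delta\quad(j\text{ odd}).
\]
The \emph{itinerary} $\itin(x)$ of $x\in\R$ is the $1$-bounded address $\ak$ defined by $p_{k_n}\leq x+n\theta<p_{k_n+1}$. As $\theta$ is irrational, $\itin$ is strictly increasing. In particular, $\itin(x)$ and $\itin(y)$ are equivalent only if $x-y\in2\Z$. We set
\[
\as^j(\delta):=\itin(p_j+\theta)\qquad\text{and}\qquad\as(\delta):=(\as^0(\delta),\as^1(\delta)).
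\]
Thus $\as^j(\delta)$ begins with $j$, and $\itin(p_j)=j\as^j(\delta)$.

Let $\Sigma$ be the compact space of pairs $\as=(\as^0,\as^1)$ of $1$-bounded addresses that begin with $0$ and $1$, respectively. For $\as\in\Sigma$ we define $\as^j$ for all $j\in\Z$ by adding $2$ to each entry of $\as^j$ to obtain $\as^{j+2}$. This agrees with the notation above. Let
\begin{equation}\label{eq_A}
\A(\as):=\bigl\{\ak:\ k_0\in\{0,1\}\ \text{ and }\ \as^{k_n}\leq\sigma^{n+1}\ak\leq\as^{k_n+1}\text{ for all }n\geq0\bigr\}.
\end{equation}
These addresses are $1$-bounded, and the set of pairs $(\as,\ak)$ with $\ak\in\A(\as)$ is compact.

\begin{defn}[Resonances]
Let $j\in\{0,1\}$ and $q\geq0$. We say that $\delta$ is \emph{$(j,q)$-resonant} if $p_j+(q+1)\theta\equiv p_{j+1}\pmod2$. It is \emph{non-resonant} if this holds for no pair $(j,q)$.
\end{defn}

\begin{lemma}[Approximation by resonances]\label{lem_res}
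Let $\delta^*\in(-1/4,1/4)$ and $j\in\{0,1\}$. There is a sequence of $(j,q)$-resonant values $\delta$, with $q\to\infty$, along which $\as(\delta)\to\as(\delta^*)$. There is also a sequence of non-resonant values with this limit.
\end{lemma}

\begin{proof}
The map $\delta\mapsto\as^0(\delta)$ is continuous from the left, and is continuous except at the $(0,q)$-resonant values. The map $\delta\mapsto\as^1(\delta)$ is continuous from the right, and is continuous except at the $(1,q)$-resonant values. No $\delta$ is both $(0,q)$-resonant and $(1,q')$-resonant, since this would give $(q+q'+2)\theta\in2\Z$. Hence $\delta\mapsto\as(\delta)$ is continuous at $\delta^*$ from at least one side. The resonant values of each type form a countable dense set, with at most one value for each $q$, and the lemma follows.
\end{proof}

The next lemma is the only place where the condition on the continued fraction is used. It says that every address in $\A(\as(\delta))$ imitates one of the addresses $\as^j(\delta)$ for much longer than the time it takes to reach it.

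\begin{lemma}[Long agreements]\label{lem_agree}
Let $\delta$ be non-resonant, $\as:=\as(\delta)$, $\ak\in\A(\as)$ and $N\geq1$. Then there are $n\geq1$ and $j\in\Z$ such that $\sigma^n\ak$ and $\as^j$ have the same first $n+N$ entries.
\end{lemma}

\begin{proof}
Since $\delta$ is non-resonant, $\itin$ is continuous at each point $p_j+\theta$. Let $x:=\sup\{y:\itin(y)\leq\ak\}$. Then $\ak$ lies between the left and right limits of $\itin$ at $x$.

Suppose first that $x+n\theta=p_j$ for some $n\geq0$ and some $j$. The two limits are then $u\,(j-1)\,\as^j$ and $u\,j\,\as^j$, for a common word $u$ of length $n$. Together with \eqref{eq_A}, this forces $\sigma^{n+1}\ak=\as^j$, and we are done.

Otherwise $\itin$ is continuous at $x$, and $\ak=\itin(x)$. Choose consecutive denominators $q<q'$ of convergents of $\theta/2$, with $q\geq N$ large and $q'\geq27q$. Write $q\theta\equiv\varepsilon\pmod2$ with $|\varepsilon|<1$. Then $l\theta$ has distance at least $|\varepsilon|$ from $2\Z$ for $0<l<q'$. We assume that $\varepsilon<0$; in the other case, left and right are exchanged in what follows.

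For $1\leq m\leq q'$, let
\[
E_m:=\{p_j-l\theta:j\in\Z,\ 0\leq l<m\},
\]
and let $y_m=p_{j_m}-l_m\theta$ be the first point of $E_m$ to the right of $x$. If $l_m\geq q$, then $y_m-|\varepsilon|\in E_m$, and so $y_m\in(x,x+|\varepsilon|)$. For each parity of $j$, this interval contains at most one point $p_j-l\theta$ with $0\leq l<q'$. Hence $l_m$ takes at most two values that are not less than $q$. One of the three intervals $[3^iq,3^{i+1}q)$, $i=0,1,2$, contains neither of them. For $m:=3^{i+1}q$ we then have $l_m<m/3$.

No point of $E_m$ lies in $[x,y_m)$. So the first $m$ entries of $\itin(x)$ are those of the left limit of $\itin$ at $y_m$. With $n:=l_m+1\leq m/3$, it follows that $\sigma^n\ak$ and $\as^{j_m}$ share their first $m-n$ entries. Finally, $m-n\geq n+m/3\geq n+N$.
\end{proof}

\section{Marked parameters}\label{sec_marked}

If both singular values are joined to infinity by rays, then these rays slit the plane, and the branch of $f^{-1}$ that fixes $\alpha$ extends to the complement. We need to keep track of this branch while the slits are modified. For that reason we allow slits that are not arcs.

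Let $\kappa\in\mathcal P$ and $\as\in\Sigma$. A \emph{slit pair} with addresses $\as$ consists of closed connected sets $A_0\ni\kappa_0$ and $A_1\ni\kappa_1$ such that $A_j$ coincides, outside some disc, with a far part of $g_{\as^j}$. Each component of $\C\setminus(A_0\cup A_1)$ is simply connected and contains no singular value. Outside a large disc, this complement has an upper component $\Omega^0$ and a lower component $\Omega^1$, which we call its \emph{ends}. We put $\Omega^{j+2}:=\Omega^j$, and denote by $\log^j$ the logarithm on $\Omega^j$ whose imaginary part lies in $(j\pi-1,(j+1)\pi+1)$.

\begin{defn}[Central pairs]\label{def_central}
A slit pair is \emph{central} if $\alpha$ and both ends lie in the same component $\Omega$ of $\C\setminus(A_0\cup A_1)$, and the branch $\psi\colon\Omega\to\C$ of $f^{-1}$ that fixes $\alpha$ satisfies
\[
\psi=L_j\circ\log^j\quad\text{on }\Omega^j,\qquad j=0,1.
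\]
\end{defn}

\begin{observation}[Properties of central pairs]\label{obs_central}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $A_j'\subset A_j$, $j=0,1$, be two slit pairs. Suppose that $\alpha$ and both ends lie in the same component of $\C\setminus(A_0\cup A_1)$. Then one pair is central if and only if the other is, since one branch $\psi$ is a restriction of the other.
\item Suppose that $(A_0,A_1)$ is central for $\kappa^*$. If $\kappa$ is close to $\kappa^*$, then every slit pair for $\kappa$ that lies in a small enough Euclidean neighbourhood of $A_0\cup A_1$ is central. To see this, join $\alpha$ to infinity by two paths in $\Omega$ that end along the two halves of the imaginary axis. They have positive distance from $A_0\cup A_1$. The lifts of their compact parts, and the maps $L_j$, vary continuously with $\kappa$.
\item By Lemma~\ref{lem_order}, a bounded address $\ak$ satisfies $\as^j<\ak<\as^{j+1}$ if and only if the far part of $g_\ak$ lies in $\Omega^j$ and $\log^j=\log_{k_0}$ on it.
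\end{enumerate}
\end{observation}

\begin{defn}[Marked parameters]\label{def_marked}
A pair $(\kappa,\as)\in\mathcal P\times\Sigma$ is \emph{marked}, with potentials $r_0,r_1>0$, if $\as=\as(\delta)$ for some $\delta\in(-1/4,1/4)$ and the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For $j=0,1$, the point $g_{\kappa,\as^j}(r_j)$ is defined and equals $\kappa_j$.
\item\label{M2} The holomorphic map $\lambda\mapsto\bigl(g_{\lambda,\as^0}(r_0)-\lambda_0,\ g_{\lambda,\as^1}(r_1)-\lambda_1\bigr)$ has invertible derivative at $\kappa$.
\item\label{M3} The arcs $R_j:=g_{\kappa,\as^j}([r_j,\infty))$, $j=0,1$, form a central pair.
\end{enumerate}
We call the marked pair \emph{non-resonant} if $\delta$ can be chosen non-resonant. The indices of $r_j$ and $R_j$ are taken modulo $2$.
\end{defn}

The arcs $R_0$ and $R_1$ are disjoint by Lemma~\ref{lem_order}, so here $\Omega=\C\setminus(R_0\cup R_1)$.

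\begin{prop}[Existence of marked pairs]\label{prop_exist}
If $\tau$ is large, then marked pairs exist. Moreover, every marked pair is a limit of non-resonant marked pairs with the same potentials.
\end{prop}

\begin{proof}
Take any $\delta$, and $r_0=r_1=\tau$. By \eqref{eq_g}, the map in \ref{M2} equals $(\tau-\lambda_0,-\tau-\lambda_1)+O(1/\tau)$ on $\mathcal P$. So it has a zero $\kappa\in\mathcal P$ at which its derivative is invertible. The arc $R_j$ lies within $O(1/\tau)$ of $(-1)^j[\tau,\infty)$. Hence $\Omega$ contains $\D_2(0)$ and the line $\mu+ic\R$, which is the homeomorphic image of $\R$ under $f$. As $\psi(\mu)=0$, the branch $\psi$ maps this line back onto $\R$. By \eqref{eq_L}, for large $x>0$ the imaginary part of $L_j^{-1}((-1)^jx)$ is close to $(j+\frac12)\pi$. This gives \ref{M3}.

For the second claim, approximate $\as$ by non-resonant pairs of addresses, using Lemma~\ref{lem_res}. The corresponding maps in \ref{M2} converge uniformly near $\kappa$. So they have zeros that tend to $\kappa$, with invertible derivative. By Observation~\ref{obs_dep} and \eqref{eq_g}, the new arcs converge uniformly to the old ones. Thus \ref{M3} holds by Observation~\ref{obs_central}(b).
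\end{proof}

\begin{lemma}[The branch $\psi$ is singular at both values]\label{lem_sing}
Let $(\kappa,\as)$ be marked, and let $j\in\{0,1\}$. Let $H$ be the lower half-plane if $j=0$, and the upper half-plane if $j=1$. Then $\psi(\zeta)\to\infty$ within $H$ as $\zeta\to\kappa_j$ in $\Omega$. Moreover, the curves with addresses $j\as^j$ and $(j-1)\as^j$ are defined for $t>F^{-1}(r_j)$, and they tend to $\infty$ within $H$ as $t\to F^{-1}(r_j)$.
\end{lemma}

\begin{proof}
We treat $j=0$; the other case is the same. Let $V$ be the component of $f^{-1}(\C\setminus R_1)$ that contains $\psi(\Omega)$. The only singular value in the simply connected domain $\C\setminus R_1$ is $\kappa_0$, and $f$ has no critical points. So either $f\colon V\to\C\setminus R_1$ is a conformal isomorphism, or $f\colon V\to\C\setminus(R_1\cup\{\kappa_0\})$ is a universal covering. In the first case, $L_1\circ\log^1$ would be an analytic continuation of $L_0\circ\log^0$ across the far part of $R_0$. This is impossible, as these maps take values in different components of $\{|f|>e^\tau\}$.

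So the second case holds. For small $\epsilon$, the set $V_\epsilon:=V\cap f^{-1}(\D_\epsilon(\kappa_0))$ is connected and unbounded, and it leaves every compact set as $\epsilon\to0$. It does not meet $\R$, on which $f$ is large near infinity. On $V_\epsilon$ the function $f-\kappa_1$ has a bounded logarithm. If $V_\epsilon$ were in the upper half-plane, then $z^2-\Log z$ would be bounded on it by \eqref{eq_asymp}. Hence $V_\epsilon\subset H$, and the first claim follows.

The two curves in the statement are lifts of $R_0\setminus\{\kappa_0\}$, which contains no singular value. So they are defined for all $t>F^{-1}(r_0)$. Their far parts are boundary values of $\psi$, and thus they lie in $V$. This proves the second claim.
\end{proof}

We can now show that, for a marked pair, every curve with address in $\A(\as)$ travels arbitrarily far at potentials below those of the singular values.

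\begin{prop}[Excursions of rays]\label{prop_far}
Let $(\kappa,\as)$ be marked and non-resonant. For every $\ak\in\A(\as)$ and every $K>0$, there is $t<\max\{r_0,r_1\}$ such that $g_\ak(t)$ is defined and $|g_\ak(t)|>K$.
\end{prop}

\begin{proof}
By Definition~\ref{def_central} and \eqref{eq_Lest}, for all large $x$,
\begin{equation}\label{eq_slow}
\zeta\in\Omega\ \text{ and }\ |\zeta|\geq F(x)-2\qquad\Longrightarrow\qquad|\psi(\zeta)|\geq x-2.
\end{equation}
Suppose that $i\geq1$ and that $\sigma^i\ak$ is none of the addresses $\as^j$. Then $g_{\sigma^i\ak}$ lies in $\Omega$ by Lemma~\ref{lem_order}. By \eqref{eq_A} and Observation~\ref{obs_central}(c),
\begin{equation}\label{eq_psi}
g_{\sigma^{i-1}\ak}=\psi\circ g_{\sigma^i\ak}\circ F
\end{equation}
at large potentials, and therefore wherever the right-hand side is defined.

First assume that $\sigma^n\ak=\as^j$ for some $j$ and some $n\geq1$, and take $n$ minimal. By \eqref{eq_A}, $k_{n-1}\in\{j-1,j\}$. By Lemma~\ref{lem_sing}, $g_{\sigma^{n-1}\ak}(t)\to\infty$ as $t$ decreases to $F^{-1}(r_j)$. Now \eqref{eq_slow} and \eqref{eq_psi} show that $g_\ak(t)\to\infty$ as $t$ decreases to $F^{-n}(r_j)$.

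Otherwise, \eqref{eq_psi} holds for all $i\geq1$, and all the curves $g_{\sigma^i\ak}$ are defined on $(0,\infty)$. Let $N$ be large, take $n$ and $j$ from Lemma~\ref{lem_agree}, and put $m:=n+N$. By \eqref{eq_close}, the point $\zeta:=g_{\sigma^n\ak}(r_j)$ satisfies
\[
|\zeta-\kappa_j|\leq C/F^{m-1}(r_j),
\]
where $C$ depends only on the marked pair. By Lemma~\ref{lem_sing} and \eqref{eq_asymp}, we also have $|\zeta-\kappa_j|\geq\exp(-2|\psi(\zeta)|^2)$. Since $\log F(x)\sim x^2$, this gives
\[
|\psi(\zeta)|\geq\tfrac12F^{m-2}(r_j)\geq F^{m-3}(r_j).
\]
Applying \eqref{eq_slow} another $n-1$ times, we obtain $|g_\ak(F^{-n}(r_j))|\geq F^{N-2}(r_j)-2$. This exceeds $K$ if $N$ is large.
\end{proof}

\section{Returns of singular orbits}\label{sec_return}

For a marked pair, both singular values escape. In this section we show that nevertheless either of them can be made to return to the other at an arbitrarily late time, by a small perturbation \emph{within the set of marked pairs}.

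\begin{thm}[Returns within marked pairs]\label{thm_return}
Let $(\kappa^*,\as)$ be marked, and let $j\in\{0,1\}$. There is a sequence of marked pairs $(\kappa,\ab)\to(\kappa^*,\as)$, with corresponding integers $q\to\infty$, along which
\[
f_\kappa^{\,q+1}(\kappa_j)-\kappa_{j+1}\to0.
\]
Along this sequence the potential of $\kappa_j$ tends to $0$, and that of $\kappa_{j+1}$ is unchanged.
\end{thm}

\begin{proof}
Conjugation by $z\mapsto-z$ replaces $(\kappa_0,\kappa_1)$ by $(-\kappa_1,-\kappa_0)$, changes all entries of addresses by $1$, and replaces $\delta$ by $-\delta$. It preserves the set of marked pairs. So we may assume that $j=1$.

Let $r_0,r_1$ be the potentials of $(\kappa^*,\as)$. By Lemma~\ref{lem_res}, there are $(1,q)$-resonant values $\delta$, with $q\to\infty$, such that $\ab:=\as(\delta)\to\as$. The resonance means that
\begin{equation}\label{eq_res}
\sigma^q\ab^1\ \text{ is equivalent to }\ 0\ab^0.
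\end{equation}
Let $\mathcal N$ be a small closed ball about $\kappa^*$, independent of $q$, on which $g_{\kappa,\ab^0}(r_0)$ and $g_{\kappa,\ab^1}(r_1)$ are defined for all large $q$. In this proof, estimates refer to $q\to\infty$ and are uniform in $\kappa\in\mathcal N$, and their constants may depend on $(\kappa^*,\as)$. Put
\[
X:=F^q(r_1)\qquad\text{and}\qquad z_n:=f_\kappa^n\bigl(g_{\kappa,\ab^1}(r_1)\bigr).
\]
By \eqref{eq_res}, $z_q=g_{\kappa,0\ab^0}(X)=X+o(1)$. Consider the domain
\[
W:=\{z:X/2<|z|<2X,\ -2\pi/3<\arg z<\pi/6\}.
\]

\begin{Claim}\label{cl_Psi}
There is a branch $\Psi=\Psi_\kappa$ of $f_\kappa^{-q}$ on $W$, holomorphic in $\kappa$, such that $\Psi(z_q)=z_0$ and $\Psi=z_0+o(1)$ on $W$.
\end{Claim}
\begin{subproof}
A logarithm of $W$ has bounded diameter. So by \eqref{eq_Lest}, the branch of $f^{-1}$ that takes $z_q$ to $z_{q-1}$ maps $W$ to within $O(1/F^{q-1}(r_1))$ of $z_{q-1}$. Fix $n_0$ with $F^{n_0}(r_1)\geq\tau/2$. The subsequent pullbacks, down to time $n_0$, are the contractions from the proof of Proposition~\ref{prop_tails}. The last $n_0$ pullbacks are local inverses of $f$ near $z_{n_0-1},\dots,z_0$. These points range over a fixed compact set, and $f'\neq0$, so these inverses are defined and Lipschitz on discs of a fixed size.
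\end{subproof}

Next we describe the end of $g_{\kappa,0\ab^0}$ that should lie in the tract over $\kappa_0$. We do so by a formula that makes sense for all $\kappa\in\mathcal N$, whether or not $\kappa_0$ lies on a ray.

\begin{Claim}\label{cl_w}
If $\mathcal N$ and $\eta_0>0$ are small enough, and $q$ is large, then there are points $w_\kappa(\eta)$, continuous in $\eta\in(0,\eta_0]$ and holomorphic in $\kappa$, such that
\begin{equation}\label{eq_w}
f_\kappa(w_\kappa(\eta))-\kappa_0=g_{\kappa,\ab^0}(r_0+\eta)-g_{\kappa,\ab^0}(r_0).
\end{equation}
As $\eta\to0$, we have $w_\kappa(\eta)+i\sqrt{|\log\eta|}\to0$, uniformly in $\kappa$ and $q$. If $g_{\kappa,\ab^0}(r_0)=\kappa_0$, then $w_\kappa(\eta)=g_{\kappa,0\ab^0}(F^{-1}(r_0+\eta))$.
\end{Claim}
\begin{subproof}
By \eqref{eq_asymp}, far out in the lower half-plane $f_\kappa-\kappa_0$ has the logarithm
\[
\Lambda_\kappa(z)=z^2-\Log z+\Log(c/\sqrt\pi)+\pi i/2+O(z^{-2}).
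\]
On the far left part of any horizontal strip, $\Lambda_\kappa$ has a unique inverse with values far out in the lower half-plane. It is holomorphic in $\kappa$, and $\Lambda_\kappa^{-1}(\xi)+i\sqrt{|\xi|}\to0$ as $\Rea\xi\to-\infty$.

The derivative $g'$ is continuous and non-zero. So the right-hand side of \eqref{eq_w}, divided by $\eta$, stays in a small disc about $g'_{\kappa^*,\as^0}(r_0)$. Hence it has a logarithm $\xi(\eta)=\log\eta+O(1)$ that is continuous in $(\kappa,\ab^0,\eta)$ and holomorphic in $\kappa$. By Lemma~\ref{lem_sing}, we can choose the branch so that, for the original pair $(\kappa^*,\as)$,
\[
\xi(\eta)=\Lambda_{\kappa^*}\bigl(g_{\kappa^*,0\as^0}(F^{-1}(r_0+\eta))\bigr).
\]
Put $w_\kappa(\eta):=\Lambda_\kappa^{-1}(\xi(\eta))$. Only the last assertion remains. If $g_{\kappa,\ab^0}(r_0)=\kappa_0$, then its two sides are, for $\eta=\eta_0$, nearby preimages of the same point, and so they are equal. For smaller $\eta$ the assertion follows from uniqueness of lifts.
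\end{subproof}

Let $\eta:=e^{-X^2}$ and $w:=w_\kappa(\eta)$. Then $w=-iX+o(1)\in W$. By Claim~\ref{cl_Psi}, the holomorphic maps
\[
\Theta_q(\kappa):=\bigl(g_{\kappa,\ab^0}(r_0)-\kappa_0,\ \Psi_\kappa(w_\kappa(\eta))-\kappa_1\bigr)
\]
converge uniformly on $\mathcal N$ to the map in \ref{M2} for $(\kappa^*,\as)$. So for large $q$ they have zeros $\kappa\to\kappa^*$, at which their derivatives are invertible. From now on, $\kappa$ denotes this zero. We have
\[
f^{q+1}(\kappa_1)=f(w)=g_{\ab^0}(r_0+\eta)=\kappa_0+o(1).
\]
It remains to show that $(\kappa,\ab)$ is marked, with potentials
\[
r_0\qquad\text{and}\qquad r_1':=F^{-(q+1)}(r_0+\eta).
\]
Note that $r_1'\to0$.

Let $R_0:=g_{\ab^0}([r_0,\infty))$. This arc ends at $\kappa_0$. By Claim~\ref{cl_w},
\[
\ell:=g_{0\ab^0}\bigl((F^{-1}(r_0),\infty)\bigr)
\]
is a simple curve that tends to infinity at both ends, and $f(\ell)\subset R_0$. Uniformly in $q$, one end is asymptotic to the positive real axis, the other is asymptotic to the negative imaginary axis, and the rest is bounded. Let $G$ be the component of $\C\setminus\ell$ that contains the far part of the line $\arg z=-\pi/4$.

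Both $z_q$ and $w$ lie on $\ell$. The circle $|z|=X$ contains an arc in $G$ whose endpoints lie on $\ell$, near $X$ and $-iX$. By \eqref{eq_g} and Claim~\ref{cl_w}, these endpoints are joined to $z_q$ and $w$ by subarcs of $\ell$ in $W$. Hence there is a crosscut $\beta\subset W$ of $G$ from $z_q$ to $w$. We include the endpoints in $\beta$, and set
\[
A_1':=\Psi(\beta)\cup g_{\ab^1}([r_1,\infty)).
\]
This set is connected and contains $\kappa_1=\Psi(w)$. By Claim~\ref{cl_Psi}, $R_0$ and $A_1'$ lie within $o(1)$ of the arcs of $(\kappa^*,\as)$. So $(R_0,A_1')$ is a central pair, by Observation~\ref{obs_central}(b).

\begin{Claim}\label{cl_G}
The set $\overline G$ does not contain $\alpha$, does not meet $f^n(R_0)$ for any $n\geq0$, and does not contain $f^n(\kappa_1)$ for $0\leq n<q$.
\end{Claim}
\begin{subproof}
Let $\psi\colon\Omega\to\C$ be the branch associated with $(R_0,A_1')$. The connected set $\psi(\Omega)$ is disjoint from $\ell$, since $f(\ell)\subset R_0$. It contains $\alpha$. It also contains points of $L_1(\log^1\Omega^1)$ far out near the negative real axis, and these are not in $G$. So $\alpha\notin\overline G$.

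Now let $x\in\R\setminus2\Z$; we show that $g_{\itin(x)}$ avoids $\overline G$. We may assume that $0<x<2$. Since $0\ab^0=\itin(0)$, the curve is disjoint from $\ell$ by Lemma~\ref{lem_order}. Its far part lies either near the negative real axis, or near the positive real axis and above $\ell$. In both cases it is outside $G$, as required.

This applies to $f^n(R_0)$, for which $x=(n+1)\theta$. It also applies to the curve of address $\sigma^n\ab^1$ for $0\leq n<q$. Here $x=p_1+(n+1)\theta$, which is not in $2\Z$ because $p_1+(q+1)\theta$ is. In particular, $z_n\notin\overline G$ for $0\leq n<q$.

The path $f^n(\Psi(\beta))$ joins $z_n$ to $f^n(\kappa_1)$. If it met $\ell$, then $\beta\subset\overline G$ would meet $f^{q-n}(\ell)\subset f^{q-n-1}(R_0)$, which we have just excluded. Hence $f^n(\kappa_1)\notin\overline G$.
\end{subproof}

The singular values of $f^q$ are the points $f^n(\kappa_0)$ and $f^n(\kappa_1)$ with $0\leq n<q$. By Claim~\ref{cl_G}, none of them lies in the closed simply connected set $\overline G$. So $\Psi|_\beta$ extends to an injective branch $\widetilde\Psi$ of $f^{-q}$ on $\overline G$. Since $\widetilde\Psi(z_q)=z_0$, the curve $g_{\ab^1}$ is given by $\widetilde\Psi\circ g_{0\ab^0}\circ F^q$ wherever the latter is defined. In particular,
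\[
g_{\ab^1}(r_1')=\widetilde\Psi(w)=\kappa_1,
\]
and \ref{M1} holds.

The map in \ref{M2}, for the addresses $\ab$ and the potentials $r_0,r_1'$, has the same first component as $\Theta_q$. The zero set of this component is a smooth complex curve through $\kappa$. For $\lambda$ on this curve, both $g_{\lambda,\ab^1}(r_1')$ and $\Psi_\lambda(w_\lambda(\eta))$ are mapped by $f_\lambda^{q+1}$ to $g_{\lambda,\ab^0}(r_0+\eta)$. They agree at $\lambda=\kappa$, and so they agree for nearby $\lambda$ on the curve, by local injectivity. Hence the two maps have the same Jacobian determinant at $\kappa$, and \ref{M2} holds.

Finally, let $Q\subset\overline G$ be the closed Jordan domain bounded by $\beta$ and the subarc of $\ell$ from $w$ to $z_q$. Put
\[
A_1:=\widetilde\Psi(Q)\cup g_{\ab^1}([r_1,\infty)).
\]
This is a closed Jordan domain with an arc to infinity attached at one boundary point. It contains both $A_1'$ and $R_1:=g_{\ab^1}([r_1',\infty))$. Since $f^q(A_1)\subset\overline G$, Claim~\ref{cl_G} shows that $A_1$ is disjoint from $R_0\cup\{\alpha\}$. Thus $\C\setminus(R_0\cup A_1)$ is connected and contains $\alpha$. We apply Observation~\ref{obs_central}(a) twice. As $(R_0,A_1')$ is central, so is $(R_0,A_1)$, and hence so is $(R_0,R_1)$. This proves \ref{M3}.
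\end{proof}

\begin{remark}
The resonance \eqref{eq_res} relates the orbit of one singular value to the ray of the \emph{other}. Since $\theta$ is irrational, no singular value can be in resonance with itself. This is why two asymptotic values are needed.
\end{remark}

\section{Failure of landing}\label{sec_proof}

We now pass to the limit. The singular values will no longer lie on rays, but they will be approached by arcs that retain enough of the central pairs to restrict the address of any ray landing at $\alpha$.

Let $\mathcal Z$ be the closure of the set of marked pairs in $\mathcal P\times\Sigma$. It is locally compact, and it is non-empty by Proposition~\ref{prop_exist}. For an integer $\nu\geq1$, let $\mathcal U_\nu$ be the interior, relative to $\mathcal Z$, of the set of $(\kappa,\as)\in\mathcal Z$ with the following three properties.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For $j=0,1$, there are $n,n'\geq\nu$ with $|f^n(\kappa_j)-\kappa_{j+1}|<1/\nu$ and $|f^{n'}(\kappa_j)|>\nu$.
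\item\label{U2} For every $\ak\in\A(\as)$, there is $t<1/\nu$ such that $g_\ak(t)$ is defined and $|g_\ak(t)|>\nu$.
\item\label{U3} There is a central pair for $\kappa$ of the form $A_j=g_{\ab^j}([r_j,\infty))\cup I_j$, $j=0,1$. Here $\ab\in\Sigma$, the address $\ab^j$ shares its first $\nu$ entries with $\as^j$, and $I_j$ is a segment of length less than $1/\nu$ that joins $g_{\ab^j}(r_j)$ to $\kappa_j$.
\end{enumerate}

\begin{lemma}[Density]\label{lem_dense}
Each $\mathcal U_\nu$ is dense in $\mathcal Z$.
\end{lemma}

\begin{proof}
Start with any marked pair. Apply Theorem~\ref{thm_return} with $j=1$, then with $j=0$, and then the second part of Proposition~\ref{prop_exist}. We take each perturbation small enough to preserve the returns already obtained. This gives a non-resonant marked pair $(\kappa,\ab)$, as close as we like to the original one, that has the returns required in \ref{U1} and potentials $r_0,r_1<1/\nu$. We show that it belongs to $\mathcal U_\nu$.

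Its singular values escape, so all of \ref{U1} holds, and this is an open condition. Property \ref{U3} holds for all nearby pairs by Observation~\ref{obs_central}(b), with these $\ab$, $r_0$ and $r_1$.

By Proposition~\ref{prop_far}, \ref{U2} holds for $(\kappa,\ab)$. By Observation~\ref{obs_dep}, the potential $t$ found for some $\ak\in\A(\ab)$ also works for all nearby parameters and all nearby $1$-bounded addresses. As $\A(\ab)$ is compact, the conclusion of \ref{U2} holds for all parameters near $\kappa$ and all addresses in a neighbourhood of $\A(\ab)$. This neighbourhood contains $\A(\as)$ whenever $\as$ is close to $\ab$, because the set of pairs $(\as,\ak)$ with $\ak\in\A(\as)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_dense} and Baire's theorem, $\mathcal U:=\bigcap_\nu\mathcal U_\nu$ is residual in $\mathcal Z$. Let $(\kappa,\as)\in\mathcal U$ and $f=f_\kappa$. By \ref{U1}, the orbit of each singular value is unbounded and accumulates on the other singular value. This is (a).

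To prove (b), suppose that a dynamic ray $\gamma$ lands at $\alpha$. Let $\ak$ be its address, with $k_0\in\{0,1\}$. Each $\gamma_n:=f^n\circ\gamma$ is a dynamic ray of address $\sigma^n\ak$ that lands at $\alpha$.

Fix $n\geq0$. The set $\gamma_{n+1}\cup\{\alpha\}$ is closed. It contains neither $\kappa_0$ nor $\kappa_1$, as these points do not escape and differ from $\alpha$. Let $\nu$ be so large that this set avoids both discs $\D_{1/\nu}(\kappa_j)$. Take the central pair $(A_0,A_1)$ from \ref{U3}, with its addresses $\ab$ and its branch $\psi\colon\Omega\to\C$.

The ray $\gamma_{n+1}$ does not meet the segments $I_j$. Nor does it meet the curves $g_{\ab^j}$. If it did, then by Lemmas~\ref{lem_class} and~\ref{lem_order} it would be the whole curve $g_{\ab^j}((0,\infty))$, and so it would contain an endpoint of $I_j$. Hence $\gamma_{n+1}\subset\Omega$. The curves $\gamma_n$ and $\psi\circ\gamma_{n+1}$ are lifts of $\gamma_{n+1}$ that both tend to $\alpha$. So they coincide.

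The far part of $\gamma_{n+1}$ lies in one of the two ends of $\Omega$. Comparing Definition~\ref{def_central} with \eqref{eq_follow}, we see that this end is $\Omega^{k_n}$, and that
\begin{equation}\label{eq_end}
\log^{k_n}=\log_{k_{n+1}}\quad\text{on the far part of }\gamma_{n+1}.
\end{equation}
In particular, $k_{n+1}\in\{k_n,k_n+1\}$. Since $n$ was arbitrary, $\ak$ is $1$-bounded. By Lemma~\ref{lem_class}, each $\gamma_n$ is a reparametrization of $g_{\sigma^n\ak}$ on $(0,\infty)$.

Now \eqref{eq_end} and Observation~\ref{obs_central}(c) give $\ab^{k_n}<\sigma^{n+1}\ak<\ab^{k_n+1}$. For fixed $n$ this holds for all large $\nu$, and $\ab\to\as$ as $\nu\to\infty$. Therefore $\ak\in\A(\as)$. By \ref{U2}, there are potentials $t_\nu\to0$ with $|g_\ak(t_\nu)|>\nu$. This contradicts the assumption that $\gamma$ lands, and proves (b).

It remains to count parameters. For any $\lambda\in\mathcal P$, the set $\{(\kappa,\as)\in\mathcal Z:\kappa\neq\lambda\}$ is open, and it is dense. Indeed, if $(\lambda,\as)$ is marked, then the singular values of $f_\lambda$ escape, so the parameters given by Theorem~\ref{thm_return} differ from $\lambda$ for large $q$. By Baire's theorem, the projection of $\mathcal U$ to $\mathcal P$ is therefore uncountable. Finally, $f_\kappa$ is affinely conjugate to $A\erf(z)+B$ with $(A,B)=(ic,i\mu)$, and different $\kappa$ give different pairs $(A,B)$.
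\end{proof}

\end{document}
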